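# A short proof that the quantum SU(2) representations are asymptotically faithful

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freedman, Walker and Wang proved that a non-central mapping class acts projectively nontrivially in all but finitely many of the quantum SU(2) representations. We give an elementary proof, by finding two links in the 3-sphere with different Kauffman brackets. The proof uses a product of $2\times2$ matrices, the $SL_2$ trace identity, and a count of circles in one Kauffman state.

## 1. The theorem, earlier proofs, and what is new

Let $Y$ be a closed, connected, oriented surface with mapping class group $\mathrm{Mod}(Y)$. For each primitive $4r$-th root of unity $\zeta$, the construction of [BHMV] gives a projective representation $\rho_\zeta$ of $\mathrm{Mod}(Y)$ on a vector space $V_\zeta(Y)$.

**Theorem 1** ([FWW, Theorem 1.1]). *For every non-central $h\in\mathrm{Mod}(Y)$ there is an $r_0(h)$ such that $\rho_\zeta(h)$ is not a scalar for any $r\ge r_0(h)$ and any primitive $4r$-th root of unity $\zeta$. In particular, any infinite family of these representations is faithful modulo the center.*

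We prove the following statement. It implies Theorem 1 because a nonzero Laurent polynomial has finitely many roots.

**Theorem 2.** *For every non-central $h\in\mathrm{Mod}(Y)$ there is a nonzero $\Delta\in\mathbb Z[A^{\pm1}]$, the difference of the Kauffman brackets of two links in $S^3$, such that $\Delta(\zeta)=0$ whenever $\rho_\zeta(h)$ is a scalar.*

Section 5 deduces the version for surfaces with boundary, [FWW, Theorem 3.3].

**Earlier proofs.**

- Andersen [An] proved asymptotic faithfulness of the gauge-theoretic SU($n$) representations, using Toeplitz operators.
- The proof in [FWW] is the most elementary earlier one that I know. It finds a leading term in the basis of $V_\zeta(Y)$ given by graphs colored with Jones–Wenzl projectors. This requires a pants decomposition adapted to two given curves, which is built by an induction that uses Koebe's theorem.
- Marché and Narimannejad [MN] use the same basis to compute limits of traces, and identify the limits with integrals over the SU(2) character variety. They then use the linear independence of the trace functions of multicurves.
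- The theorem can also be deduced from later, stronger results. One is the nonvanishing of extremal coefficients of curve operators, which combines [De] with [ChM]; see [DK, §2]. Another is the faithfulness of the skein algebra action on a handlebody [Le]. Both rest on calculations in Dehn–Thurston coordinates.

Costantino and Martelli [CoM] give another proof for punctured surfaces. See [Sa] for a survey.

**What is new.** The contribution is the proof. It uses no Jones–Wenzl projectors, basis of $V_\zeta(Y)$, fusion rules, pants decompositions or limits. From the TQFT it takes only properties (Q1) and (Q2) below, which come directly from the definitions. It works in one fixed handlebody and has three steps, each proved in full.

1. Traces in one $SL_2(\mathbb R)$ representation of the fundamental group of the handlebody detect intersection numbers.
2. The Kauffman expansion of a knot in the handlebody determines its trace.
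3. Brackets of links in $S^3$ determine the Kauffman expansion.

**Credit for ideas.** The use of curve operators is from [FWW]. Step 1 combines Baumslag's device of twisting a doubled surface and then folding it [Ba] with an easy form of the "top term" calculation of Keen–Series and Maloni–Series [KS, MS]. Step 2 is the easy direction of the correspondence of Bullock and Przytycki–Sikora [Bu, PS]. Step 3 is the nondegeneracy of the Hopf pairing, which is usually proved with projectors (see [Ma, §3] for roots of unity). We obtain it from the degree estimate of Kauffman and Lickorish–Thistlethwaite [Ka, LT], by the diagonal dominance argument familiar from Temperley–Lieb Gram matrices.

## 2. Conventions and the facts used

The mapping class group of the sphere is trivial, so assume that $Y$ has genus $g\ge1$.

**Curves.** A *curve* is an isotopy class of unoriented, non-contractible simple closed curves. Write $i(a,b)$ for the geometric intersection number and $\tau_a$ for the Dehn twist, so that $f\tau_af^{-1}=\tau_{f(a)}$. We use two textbook facts.

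- **(S1)** $\mathrm{Mod}(Y)$ acts transitively on nonseparating curves and is generated by the twists about them [FM, §1.3 and Theorem 4.1].
- **(S2)** If $c\ne c'$ are curves, then $i(a,c)\ne i(a,c')$ for some curve $a$ [FM, §3.3, proof of Fact 3.6].

**The handlebody.** Let $F\subset\mathbb R^2$ be a rectangle with $g$ bands of shape $\wedge$ standing side by side on its top edge. Each band has two *feet* on that edge. Thus $F$ is a disc with $g$ holes. Put $H=F\times[0,1]\subset S^3$ and identify $Y$ with $\partial H$.

We regard a curve in $Y$ as a knot in $H$ by pushing it inside, with the framing given by $Y$. For a homomorphism $\phi:\pi_1H=\pi_1F\to SL_2(\mathbb R)$ and a knot $K\subset H$, the number $\operatorname{tr}\phi(K)$ depends only on the unoriented free homotopy class of $K$.

**The bracket.** The Kauffman bracket of framed links in $S^3$ is defined by
$$\langle D\rangle=A\langle D_0\rangle+A^{-1}\langle D_\infty\rangle,\qquad \langle D\sqcup\bigcirc\rangle=(-A^2-A^{-2})\langle D\rangle,\qquad\langle\emptyset\rangle=1 .$$
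Here $D_0$ and $D_\infty$ are the $A$-smoothing and the $A^{-1}$-smoothing of a crossing of $D$.

**The representations.** Each framed link $K\subset H$ defines a vector $[K]\in V_\zeta(Y)$, and the following hold [BHMV].

- **(Q1)** For each framed link $L\subset S^3\setminus H$ there is a linear form on $V_\zeta(Y)$ sending every $[K]$ to $\langle K\cup L\rangle(\zeta)$.
- **(Q2)** Each curve $a$ defines an operator $T_a$ on $V_\zeta(Y)$, with $T_a[\emptyset]=[a]$ and $\rho_\zeta(f)\,T_a\,\rho_\zeta(f)^{-1}=T_{f(a)}$.

The form in (Q1) glues on the exterior of $H$, containing $L$, and divides by the invariant of the empty $S^3$. The operator in (Q2) glues on a collar $Y\times[0,1]$ containing $a$.

## 3. Three lemmas

### Traces detect intersection numbers

**Lemma 1.** *There are a nonseparating curve $c\subset Y$ and a homomorphism $\phi:\pi_1H\to SL_2(\mathbb R)$ with the following property. If curves $a,b$ satisfy $i(a,c)\ne i(b,c)$, then $\operatorname{tr}\phi(f(a))\ne\operatorname{tr}\phi(f(b))$ for some $f\in\mathrm{Mod}(Y)$.*

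*Proof.* If $g=1$, let $c$ be the meridian and let $\phi$ send the core of $H$ to $\mathrm{diag}(2,\frac12)$. Then $\operatorname{tr}\phi(a)=2^{i(a,c)}+2^{-i(a,c)}$, so $f=1$ works.

Let $g\ge2$. The components $c_0,\dots,c_g$ of $\partial F\times\{\frac12\}$ are nonseparating, and together they cut $Y$ into two copies of $F$. Up to homotopy, the inclusion $Y\to H\simeq F$ folds these copies together. Take $c=c_0$.

The double of an ideal $(g+1)$-gon is a hyperbolic sphere with $g+1$ cusps. Identify $F$ with this surface, truncated along small horocycles. Its universal cover $\widetilde F$ is the hyperbolic plane minus disjoint horodiscs. Their centers are distinct points of $\mathbb{RP}^1$, which we regard as lines in $\mathbb R^2$. Since $\pi_1F$ is free, its action on $\widetilde F$ lifts to a homomorphism $\phi:\pi_1F\to SL_2(\mathbb R)$.

For $n\in\mathbb Z^{g+1}$ put $f_n=\tau_{c_0}^{2n_0}\cdots\tau_{c_g}^{2n_g}$. It suffices to prove the following claim, in which all constants have degree $0$.

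> For every curve $a$, the function $n\mapsto\operatorname{tr}\phi(f_n(a))$ is a polynomial of degree exactly $i(a,c_j)$ in $n_j$.

Put $a$ in minimal position with all the $c_j$. If it misses them, the function is constant. Otherwise choose a base point on $a$ off these curves, and let $a$ cross $c_{j(1)},\dots,c_{j(m)}$ in that order. Let $\gamma\in\pi_1F$ be the folded loop.

The lift of this loop to $\widetilde F$ touches boundary horocycles with centers $\xi_1,\dots,\xi_m$. Continued periodically, it next touches the one with center $\xi_{m+1}=\phi(\gamma)\xi_1$. We have
$$\xi_{k+1}\ne\xi_k\qquad(1\le k\le m).\tag{1}$$
Indeed, otherwise an arc of $a$ between consecutive crossings would be homotopic, with its ends fixed, into some $c_j$. This contradicts minimal position.

Applying $f_n$ inserts $2n_{j(k)}$ turns around $c_{j(k)}$ at the $k$-th crossing. Hence $f_n(a)$ folds to
$$u_1^{2n_{j(1)}}\cdots u_m^{2n_{j(m)}}\,\gamma .$$
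Here $u_k$ follows $\gamma$ to the $k$-th crossing, goes once around the boundary in the direction of the twist, and returns. It is parabolic and fixes $\xi_k$. So $\phi(u_k^2)=I+E_k$, where the kernel and the image of $E_k$ both equal $\xi_k$. Therefore
$$\operatorname{tr}\phi(f_n(a))=\operatorname{tr}\big((I+n_{j(1)}E_1)\cdots(I+n_{j(m)}E_m)\,\phi(\gamma)\big).$$

This polynomial has degree at most $i(a,c_j)$ in $n_j$. The coefficient of $\prod_j n_j^{\,i(a,c_j)}$ is the trace of $M=E_1\cdots E_m\phi(\gamma)$. The image of $M$ lies in $\xi_1$, and by (1) every arrow in
$$\xi_1\xrightarrow{\ \phi(\gamma)\ }\xi_{m+1}\xrightarrow{\ E_m\ }\xi_m\longrightarrow\cdots\xrightarrow{\ E_1\ }\xi_1$$
is an isomorphism. Thus $M$ has rank one and a nonzero eigenvalue, so $\operatorname{tr}M\neq0$. ∎

### Expansions determine traces

Call a crossingless diagram $X\subset F$ *standard* if it has the following form.

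- It has $v_k\ge0$ parallel strands in the $k$-th band.
- The ends of these strands are joined in the rectangle by $|v|=v_1+\dots+v_g$ disjoint cups $\cup$.
- No cup has both ends on the same foot.

We call $v=(v_1,\dots,v_g)$ the *weight* of $X$. We identify standard diagrams that have the same weight and the same pairing of ends. Every crossingless diagram without contractible circles is isotopic to a standard one: minimize the number of strands in the bands.

Given a framed link $K\subset H$, choose a diagram of it in $F$. Use the Kauffman relations to remove all crossings and contractible circles, and make each resulting diagram standard. This gives a finite formal sum $\sum_X\lambda_XX$ with $\lambda_X\in\mathbb Z[A^{\pm1}]$, which we call an *expansion* of $K$. All these moves take place in $H$, so
$$\langle K\cup L\rangle=\sum_X\lambda_X\langle X\cup L\rangle\qquad\text{for every framed link }L\subset S^3\setminus H.\tag{2}$$

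**Lemma 2.** *An expansion of a knot $K\subset H$ determines $\operatorname{tr}\phi(K)$.*

*Proof.* For a diagram $D\subset F$, let $t(D)$ be the product of $-\operatorname{tr}\phi$ over its components. A contractible circle contributes the factor $-2$.

At a crossing, the diagrams $D,D_0,D_\infty$ realize the three ways of pairing four ends. In some order, their components through that spot are $\{x,y\}$, $\{xy\}$ and $\{xy^{-1}\}$, for two loops $x,y$ based there. The identity $\operatorname{tr}P\operatorname{tr}Q=\operatorname{tr}PQ+\operatorname{tr}PQ^{-1}$ in $SL_2$ therefore gives
$$t(D)+t(D_0)+t(D_\infty)=0 .$$
So $t$ satisfies the Kauffman relations at $A=-1$, and $-\operatorname{tr}\phi(K)=\sum_X\lambda_X(-1)\,t(X)$. ∎

### Brackets determine expansions

Write $\deg$ for the highest exponent of $A$, with $\deg0=-\infty$. Suppose that a diagram $D$ has $N$ crossings and that $A$-smoothing all of them gives $s$ circles. Then
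$$\deg\langle D\rangle\le N+2s,\tag{3}$$
with equality if the two arcs at each smoothed crossing lie on different circles.

To see this, note that switching $k$ smoothings lowers the power of $A$ by $2k$ and leaves at most $s+k$ circles. Under the extra hypothesis the first switch merges two circles, so only the term with $k=0$ reaches degree $N+2s$.

**Lemma 3.** *If $\sum_X\lambda_XX$ is a nonzero finite formal sum of standard diagrams, then $\sum_X\lambda_X\langle X\cup L\rangle\ne0$ for some framed link $L\subset S^3\setminus H$.*

*Proof.* For a standard diagram $Z$, define a link $Z^*\subset S^3\setminus H$ as follows. Reflect $F$ and $Z$ in a horizontal line, place the copy higher on the page than $F$, and hook its $k$-th band $\vee$ through the $k$-th band $\wedge$ of $F$. At every crossing let the strand of positive slope pass over, so that every $A$-smoothing is vertical. Here is one hook, with one strand in each band, and its $A$-smoothing.

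```
 to the caps of Z*
   \    /\    /          \    /\    /
    \  /  \  /            \  /  \  /
     \/    \/     -->      ||    ||
     /\    /\              ||    ||
    /  \  /  \            /  \  /  \
   /    \/    \          /    \/    \
 to the cups of X
```

For $X$ of weight $v$ put $d(X)=v\cdot v+2|v|$. We claim that
$$\deg\langle X\cup Z^*\rangle\le d(X)+d(Z),\quad\text{with equality if and only if }X=Z.\tag{4}$$

Let $Z$ have weight $w$. The diagram $X\cup Z^*$ has $2\,v\cdot w$ crossings, arranged in two blocks for each hook. Its $A$-smoothing has exactly $|v|+|w|$ local minima, namely the cups of $X$ and the tips $\vee$ of $Z^*$. So it has at most $|v|+|w|$ circles, and (3) gives
$$\deg\langle X\cup Z^*\rangle\le2\,v\cdot w+2|v|+2|w|=d(X)+d(Z)-\sum_k(v_k-w_k)^2 .$$
This proves (4) when $v\ne w$.

Suppose $v=w$. The smoothing forms $v_k$ concentric circles in the middle of the $k$-th hook, and joins the ends of the cups of $X$ straight up to the ends of the caps of $Z^*$. The total of $2|v|$ circles is reached exactly when each cup closes up with a single cap, that is, when $X=Z$. So the inequality is strict if $X\neq Z$.

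If $X=Z$, the $2v_k$ vertical strands in either block of the $k$-th hook lie on distinct circles, because no cup has both ends on one foot. Equality then holds in (3). This proves (4).

Now choose $Z$ maximizing $\deg\lambda_Z+d(Z)$. For $X\ne Z$ with $\lambda_X\ne0$, (4) gives
$$\deg\big(\lambda_X\langle X\cup Z^*\rangle\big)<\deg\lambda_X+d(X)+d(Z)\le\deg\lambda_Z+2d(Z)=\deg\big(\lambda_Z\langle Z\cup Z^*\rangle\big).$$
The term $X=Z$ cannot cancel, so $L=Z^*$ works. ∎

## 4. Proof of Theorem 2

Let $c$ and $\phi$ be as in Lemma 1. Since $h$ is not central, (S1) shows that it moves some nonseparating curve. Conjugating $h$ does not affect whether $\rho_\zeta(h)$ is a scalar, so by (S1) we may assume $h^{-1}(c)\ne c$. By (S2) there is a curve $a$ with
$$i(a,c)\ne i(a,h^{-1}(c))=i(h(a),c).$$

By Lemma 1 there is an $f$ such that the curves $K=f(a)$ and $K'=fh(a)$ have different traces. By Lemma 2 their expansions differ. By Lemma 3 and (2) there is a framed link $L\subset S^3\setminus H$ with
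$$\Delta:=\langle K\cup L\rangle-\langle K'\cup L\rangle\ne0 .$$

Suppose that $\rho_\zeta(h)$ is a scalar. Then $\rho_\zeta(f)$ and $\rho_\zeta(fh)$ are proportional. So (Q2) gives $T_K=T_{K'}$, and hence $[K]=[K']$. By (Q1), $\Delta(\zeta)=0$. ∎

**Remark.** Properties (Q1) and (Q2) also hold for the SO(3) theories of [BHMV], where $\zeta$ is a primitive $2p$-th root of unity with $p$ odd. The same polynomial $\Delta$ therefore proves asymptotic faithfulness for that family.

## 5. Surfaces with boundary

Let $S$ be a compact, connected, oriented surface with nonempty boundary. As in [FWW], mapping classes may permute the boundary circles, and isotopies may rotate them. A diffeomorphism $h$ acts by an operator $V_h$ on $\bigoplus_lV_\zeta(S,l)$, where $l$ runs over the labellings of the boundary circles by $0,\dots,r-2$.

**Corollary** ([FWW, Theorem 3.3]). *If $h$ is not central in $\mathrm{Mod}(S)$, then $V_h$ is a scalar for only finitely many $\zeta$.*

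To pass from $S$ to its double $Y=\partial(S\times[0,1])$, we use two further general properties of the TQFT [BHMV, §1]. First, the vectors $[K]$ of framed links $K\subset S\times[0,1]$ span $V_\zeta(Y)$. Second, the gluing isomorphism
$$V_\zeta(Y)\cong\bigoplus_l\operatorname{End}V_\zeta(S,l)$$
sends $[K]$ to the operator $T_K$ that glues on a collar containing $K$.

*Proof.* The disc and the annulus have abelian mapping class groups, so we exclude them. Suppose that $V_h$ is a scalar for infinitely many $\zeta$, and put $\hat h=h\times\mathrm{id}$.

For these $\zeta$ we have $T_{\hat h(K)}=V_hT_KV_h^{-1}=T_K$, so $[\hat h(K)]=[K]$ for every $K$. Thus $\rho_\zeta(\hat h|_Y)$ is a scalar, and $\hat h|_Y$ is central by Theorem 1. It therefore fixes every curve in $Y$, since a Dehn twist determines its curve [FM, Fact 3.6].

Project $Y$ to $S$. Then $h$ fixes every unoriented simple closed curve in $S$ up to homotopy, and hence up to isotopy [FM, Proposition 1.10]. In particular, $h$ preserves each boundary circle. It also preserves, up to isotopy, each pair of pants containing two boundary circles. So $h$ commutes with all Dehn twists and half-twists. These generate $\mathrm{Mod}(S)$ [FM, Corollary 4.15], so $h$ is central. ∎
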